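\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\HH{\mathfrak{H}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\Z{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Two Hecke operators characterize Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider formal Fourier series of degree $g\geq 2$ that are invariant under $GL_g(\Z)$, with arbitrary complex coefficients. We show that if a finitely generated graded ring of such series has Krull dimension $g(g+1)/2+1$ and is stable under the Hecke operators at two primes, then it consists of Siegel modular forms for a congruence group. Neither convergence nor any symmetry outside the Siegel parabolic is assumed. This solves a version in every degree $g \geq 2$ of Cohn and McKay's problem of generating modular invariants from two modular equations.
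\end{abstract}

\maketitle

\tableofcontents

\subsubsection*{Introduction}

Fix $g\geq 2$, and let $n=g(g+1)/2$. A formal Siegel series of weight $k$ is a sum $\sum_S c(S)q^S$ over the positive semidefinite half-integral $g\times g$ matrices, whose coefficients are complex numbers satisfying $c(U^tSU)=\det(U)^kc(S)$ for all $U\in GL_g(\Z)$. The symbol $q^S$ stands for $e^{2\pi i\tr(SZ)}$, with $Z$ in the Siegel upper half-space $\HH$. Modular forms for $\Gamma_0(N)$ give examples, but a typical formal Siegel series converges nowhere. These series can still be multiplied, and the classical formula for the Hecke operator $T(p)$ makes sense for them. We ask whether these two operations can tell which series are modular.

In one variable, questions of this kind go back to Mahler's study of formal solutions of modular equations \cite{M76}. Cohn and McKay recovered $j$ and its relatives by computation from modular equations of orders $2$ and $3$ with unknown coefficients, and conjectured that any two primes impose similar rigidity \cite{CM96}. Kozlov treated series satisfying infinitely many modular equations \cite{K99}. Cummins and Gannon proved that a series with enough modular equations is either degenerate or a Hauptmodul for a congruence group \cite{CG97}, and Carnahan obtained an equivariant version whose hypothesis is that Hecke images are polynomials in the original function \cite{C10}. In these theorems, the modular group appears only in the conclusion.

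In higher degree, we know of two kinds of criteria for modularity:
\begin{enumerate}
\item The converse theorems of Imai \cite{I80} and Weissauer \cite{W91} assume a growth bound, together with functional equations for a family of Dirichlet series.
\item The theorems on formal Fourier--Jacobi series, due to Aoki \cite{A00} in degree two and to Bruinier and Raum \cite{BR15} in general, need no growth bound, but assume that the Fourier--Jacobi coefficients are Jacobi forms.
\end{enumerate}
Both supply, as a hypothesis, a transformation law that is invisible on Fourier coefficients. Our main result produces such laws from Hecke operators alone. Since Siegel modular varieties are rarely rational, we replace the ring of polynomials in a Hauptmodul with a finitely generated graded ring.

\begin{main}
Let $R=\bigoplus_{k\geq 0}R_k$ be a finitely generated graded algebra of formal Siegel series, with $R_0=\C$ and Krull dimension $n+1$. If every $R_k$ is stable under $T(p)$ and $T(\ell)$ for two distinct primes $p$ and $\ell$, then there is an $N>0$ such that every element of $R_k$ converges on $\HH$ to a modular form of weight $k$ for $\Gamma(N)$.
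\end{main}

Conversely, any formal Siegel series that is modular for a congruence group lies in such a ring, so the theorem is a characterization (Corollary \ref{cor:iff}). We have not seen the higher-degree problem posed in this form in print, and we know of no earlier result of this type for any $g\geq2$.

The passage from Hecke operators to modular equations by way of power sums is the one used by Kozlov and in \cite{C10}, and the strategy of extending coincidences of values to global symmetries is that of \cite{CG97}. However, the one-variable proofs use the series as a coordinate near an isolated cusp, and we have no such coordinate. Instead, we show that the invariant volume form of $\HH$ descends to $\Proj R$. For this we use a consequence of the minimal model program from \cite{G15}, the volume forms of Carlson and Griffiths \cite{CaG72}, and an envelope of plurisubharmonic functions. Our use of one prime to control ramification at the other has a counterpart in the theory of commuting maps \cite{DS02}.

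\subsubsection*{Summary} Section 1 turns Hecke-stability into a Galois action on a product of two graphs, and section 2 uses that action to prove convergence. In section 3, we show that the resulting tower of projective varieties is branched over finitely many divisors. In section 4, we prove that its logarithmic canonical class is pseudo-effective. Section 5 produces a lattice of symmetries, and section 6 identifies the automorphy factor and completes the proof.

\section{Formal modular equations}

Let $M$ be the lattice of integral symmetric $g\times g$ matrices, and let $M^*$ be the dual lattice of half-integral matrices. Let $\OO$ be the ring of formal sums $\sum c(S)q^S$ over positive semidefinite rational matrices with bounded denominators. Fix a positive definite $Y_0$ whose entries on and above the diagonal are linearly independent over $\Q$, and set $|S|=\tr(SY_0)$. The least value of $|S|$ on the support of a series defines a valuation $\ord$, so $\OO$ is a domain. To record weights, we identify a series $f$ of weight $k$ with $t^kf\in\OO[t]$.

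For a rational symplectic similitude $\beta=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with multiplier $\nu>0$, we write
\[ f|\beta=(\nu^{g/2}\det d^{-1})^kf\bigl((aZ+b)d^{-1}\bigr),\qquad \chi(\beta)=\nu^{g/2}|\det d|^{-1}. \]
This is a right action by ring automorphisms of $\OO[t]$. It changes exponents by $S\mapsto\nu^{-1}a^tSa$, a linear map of determinant $\pm\chi(\beta)^{g+1}$. Formal Siegel series are fixed by the group $P$ of block upper triangular elements of $Sp_{2g}(\Z)$. For a prime $r$, we have up to a constant factor
\[ T(r)f=\sum_\beta f|\beta, \]
where $P\beta$ runs over the cosets of integral block upper triangular similitudes with multiplier $r$.

From now on, $R$, $p$, and $\ell$ satisfy the hypotheses of the theorem. Let $\B$ be the group of block upper triangular symplectic similitudes over $\Z[1/p\ell]$ with positive multiplier, modulo positive scalars. Let $\V=P\backslash\B$, with base point $o$. For $r\in\{p,\ell\}$, the $r$-neighbors of $P\gamma$ are the cosets $P\beta\gamma$, with $\beta$ as in the formula for $T(r)$.

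Since $Sp_{2g}(\Z)$ is transitive on rational Lagrangian subspaces, the map $P\gamma\mapsto\Z^{2g}\gamma$ identifies $\V$ with the set of homothety classes of lattices that span $\Z[1/p\ell]^{2g}$ and are self-dual up to a scalar. Such a lattice is given by its completions at $p$ and $\ell$, so $\V=\V_p\times\V_\ell$. Passing to an $r$-neighbor changes only the $r$-coordinate, and makes $\V_r$ an undirected graph, which is connected by the symplectic elementary divisor theorem. The group $\B$ acts on the right by automorphisms of each factor. We write $|v|$ for the distance from $o$ to $v$, and $W_j$ for the ball of radius $j$ about $o$.

Among the $p$-neighbors of $o$, the function $\chi$ attains its maximum only at the vertex $v_+$ given by $Z\mapsto pZ$. It attains its minimum exactly at the vertices given by $Z\mapsto(Z+c)/p$, for $c\in M$.

Choose a finite tuple $\Phi=(f_0,f_1,\dots)$ of nonzero homogeneous generators of $R$, and set $\Phi_v=\Phi|\gamma$ for $v=P\gamma$.

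\begin{lem}\label{lem:monic}
For $r\in\{p,\ell\}$, there is a polynomial $Q_r$ such that for all $v\in\V$,
\[ \prod_{v'}(x-\lambda\cdot\Phi_{v'})=Q_r(x,\lambda,\Phi_v), \]
where $v'$ runs over the $r$-neighbors of $v$, and $x$ and $\lambda=(\lambda_0,\lambda_1,\dots)$ are indeterminates. In particular, the entries of each $\Phi_v$ are integral over the ring generated by the entries of any other.
\end{lem}
\begin{proof}
For $v=o$, the $j$th power sum of the $\lambda\cdot\Phi_{v'}$ is obtained by applying $T(r)$ to the monomials in $(\lambda\cdot\Phi)^j$, so it lies in $R[\lambda]$. Newton's identities give $Q_r$, and we apply $\gamma$ to get the identity at $P\gamma$. The last assertion follows from the connectedness of $\V$.
\end{proof}

\begin{lem}\label{lem:distinct}
The tuples $\Phi_v$ are distinct.
\end{lem}
\begin{proof}
Let $\Lambda\subset M^*$ be the group generated by the exponents of $\Phi$. It is nonzero since $\dim R>1$, and it is stable under $GL_g(\Z)$, so it has full rank. Its dual $M'\supset M$ is the group of translations that fix $\Phi$. The exponent lattice of $\Phi_v$ has covolume $\chi(v)^{g+1}$ times that of $\Lambda$, so $\Phi_v$ determines $\chi(v)$.

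Let $b\in M'$. By Lemma \ref{lem:monic}, translation by $b$ permutes the tuples attached to the $p$-neighbors of $o$, and it preserves exponent lattices. Hence $\Phi((Z+b)/p)=\Phi((Z+c)/p)$ for some $c\in M$, and $b-c\in pM'$. We find that $M'=M+pM'$, so $[M':M]=[M^*:\Lambda]$ is prime to $p$. For the same reason, it is prime to $\ell$.

Now suppose $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in\B$ fixes $\Phi$. We must show that $\gamma\in P$. Multiplying by $P$ on both sides, we may assume $a$ is diagonal with positive entries $a_i$. The map $S\mapsto\nu^{-1}a^tSa$ preserves $\Lambda$, so each $a_i^2/\nu$ is a unit at $p$ and $\ell$, and therefore equals $1$. Modulo scalars, $\gamma$ is then a translation by an element of $M'\cap M[1/p\ell]=M$.
\end{proof}

Let $F_v$ be the subfield of the fraction field of $\OO[t]$ generated over $\C$ by the entries of $\Phi_v$, and let $F$ be the compositum of all $F_v$.

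\begin{prop}\label{prop:product}
Each extension $F/F_v$ is Galois. The group $G_v=\Gal(F/F_v)$ acts faithfully on $\V$ by permuting the tuples, and each of its elements acts by a pair of automorphisms of $\V_p$ and $\V_\ell$.
\end{prop}
\begin{proof}
If an embedding of $F$ in its algebraic closure takes $\Phi_u$ to $\Phi_{u'}$, then by the two lemmata it induces a bijection from the $r$-neighbors of $u$ to those of $u'$. By induction on the distance from $v$, any embedding over $F_v$ induces an automorphism of $\V$ that preserves both kinds of edges. The connected components for $\ell$-edges are the fibers of the projection to $\V_p$, and vice versa, so this automorphism acts on each factor separately.
\end{proof}

\section{Convergence}

A single prime gives convergence near infinity, by a variant of B\"ottcher's iteration. The second prime is needed to reach all of $\HH$.

\begin{lem}\label{lem:near}
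The entries of $\Phi$ converge absolutely at $Z=isY_0$ for all large $s$.
\end{lem}
\begin{proof}
We set $t=1$. By Lemma \ref{lem:monic}, $f_i$ is algebraic over $\C(\Phi(pZ))$. Its minimal polynomial gives a relation $P_i(f_i(Z),\Phi(pZ))=0$, in which the derivative of the polynomial $P_i$ in its first variable takes a nonzero value. Let $c_iq^{S_i}$ be the leading term of this value, and choose $N>\max|S_i|$.

Write $\Phi=\Phi^0+u$, where $\Phi^0$ consists of the finitely many terms with $|S|\leq N$. Expanding around $\Phi^0$, we get
\[ E_i+c_iq^{S_i}(1-\epsilon_i)u_i+H_i(u)=0. \]
Here $E_i$ and $\epsilon_i$ are finite sums of monomials, and $\ord\epsilon_i>0$. The term $H_i(u)$ is a polynomial in $u_i(Z)$ and the $u_j(pZ)$, whose coefficients are finite sums of nonnegative order, and each of whose monomials is divisible by $u_i(Z)^2$ or by some $u_j(pZ)$. The equation shows that $\ord E_i>N+|S_i|$. It also says that $u$ is a fixed point of the map
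\[ J(u)_i=\epsilon_iu_i-c_i^{-1}q^{-S_i}\bigl(E_i+H_i(u)\bigr). \]
This map preserves the set of tuples of order greater than $N$, and raises the order of the difference of two such tuples by at least $\min_i\min(\ord\epsilon_i,N-|S_i|)>0$. The iterates $J^m(0)$, which are finite sums, therefore converge to $u$ coefficientwise.

Consider the submultiplicative norm $\|\sum c(S)q^S\|=\sum|c(S)|e^{-s|S|}$. If a tuple $y$ of order greater than $N$ satisfies $\|y_j\|\leq e^{-sN}$ for all $j$, then $\|y_j(pZ)\|\leq e^{-2sN}$, so $\|H_i(y)\|=O(e^{-2sN})$. It follows that $\|J(y)_i\|=o(e^{-sN})$ as $s\to\infty$, uniformly in $y$. For large $s$, the entries of all iterates then have norm at most $e^{-sN}$, and so do the entries of $u$.
\end{proof}

\begin{prop}\label{prop:converge}
Every element of $R$ converges to a holomorphic function on $\HH$.
\end{prop}
\begin{proof}
Exponents are semidefinite, so Lemma \ref{lem:near} gives convergence on $\{\operatorname{Im}Z>cI\}$ for some $c$. It suffices to show that $c$ can be halved.

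The vertices $v_+$ and $v_+'$ given by $Z\mapsto pZ$ and $Z\mapsto\ell Z$ have the same $\ell$-coordinate and the same $p$-coordinate as $o$, respectively. By Proposition \ref{prop:product}, any element of $G_{v_+}$ that fixes $v_+'$ also fixes $o$. Thus $F_o\subset F_{v_+}F_{v_+'}$. Clearing denominators and taking homogeneous components, we write $f_i$ as a ratio of polynomials in $\Phi(pZ)$ and $\Phi(\ell Z)$. This continues $f_i$ meromorphically to $\{\operatorname{Im}Z>cI/2\}$. By Lemma \ref{lem:monic}, it satisfies a monic equation with holomorphic coefficients there, so it is holomorphic. The Fourier series of a periodic holomorphic function on a tube converges on that tube.
\end{proof}

\section{The Hecke tower}

Choose an even $w>0$ such that $\bigoplus_jR_{jw}$ is generated by $R_w$. This subring satisfies the same hypotheses as $R$. Until the proof of Theorem \ref{thm:main}, we replace $R$ by it, and let $\Phi$ be a basis of $R_w$. We can then take $Q_r$ to be homogeneous in $x$ and $\Phi$. Bounding roots by coefficients, we get a constant $C_0>1$ such that
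\begin{equation}\label{eq:growth}
\|\Phi_v(Z)\|\leq C_0^{|v|}\|\Phi(Z)\|\qquad\text{for all } v\in\V,\ Z\in\HH.
\end{equation}

The closure of $\B$ contains the real translations, $SL_g(\R)$, and the positive dilations, so it is transitive on $\HH$. In particular, every orbit of $\B$ is dense, and every invariant measurable function is constant almost everywhere.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item Let $r$ be a prime. A holomorphic one-form on the complement of a proper analytic subset of $\HH$ vanishes if it is invariant under $Z\mapsto rZ$ and translation by $M[1/r]$.
\item A $\B$-stable collection of holomorphic vector fields on open subsets of $\HH$, not all zero, spans the tangent space at every point. The same holds for one-forms.
\end{enumerate}
\end{lem}
\begin{proof}
A holomorphic function that is invariant under a dense set of real translations is constant. In (1), the form then has constant coefficients, and the dilation multiplies it by $r$. In (2), the set where the span has maximal dimension is open and $\B$-stable, so it is all of $\HH$. The span is then a holomorphic map to a Grassmannian, and it is constant by translation invariance. Its value is stable under $SL_g(\Z)$, which acts irreducibly on complex symmetric matrices.
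\end{proof}

Let $X$ be the normalization of $\Proj R$. It is a projective variety of dimension $n$, with an ample line bundle $L$ generated by the $f_i$.

\begin{lem}\label{lem:phi}
$\Phi$ induces a holomorphic map $\varphi:\HH\to X$ with discrete fibers.
\end{lem}
\begin{proof}
By \eqref{eq:growth}, the zero set of $\Phi$ is $\B$-stable, hence empty. The ratios $f_i/f_0$ are not all constant, so by Lemma \ref{lem:rigid}, the differentials of their $\B$-translates span the cotangent spaces. The translates are algebraic over the field generated by the ratios themselves. The map to $\Proj R$ therefore has generic rank $n$, and lifts to the normalization.

The points that are not isolated in their fibers form a proper closed analytic subset of $\HH$. If $\varphi$ is constant on a germ of a curve, then by Lemma \ref{lem:monic}, each $\varphi\circ\beta$ takes finitely many values on it. This subset is therefore $\B$-stable, hence empty.
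\end{proof}

For a finite nonempty $W\subset\V$, let $X_W$ be the normalization of $\Proj\C[\Phi_v:v\in W]$. By Lemma \ref{lem:monic}, each $v\in W$ gives a finite surjection $\pi_v:X_W\to X$, and the line bundles $\pi_v^*L$ are all identified with the pullback of the tautological bundle. Taking top self-intersections, we see that the $\pi_v$ all have the same degree. There is a holomorphic map $\HH\to X_W$ whose composite with $\pi_{P\beta}$ is $\varphi\circ\beta$. The field $F$ is obtained from $\mathcal{K}=\bigcup_W\C(X_W)$ by adjoining one transcendental element, which we may take from any $F_v$. Thus $G_v$ is also the Galois group of $\mathcal{K}$ over $\pi_v^*\C(X)$.

\begin{defn}
For a prime divisor $D$ of $X$, let $e(D)\in\{1,2,\dots,\infty\}$ be the order of an inertia group of $D$ in $G_o$. For $r\in\{p,\ell\}$, the $r$-depth of $D$ is the least distance from the base point of $\V_r$ to a vertex moved by this group. It is infinite if the group acts trivially on $\V_r$.
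\end{defn}

For each $j$, only finitely many divisors have $r$-depth at most $j$, because they are branch divisors of $X_{W_j}\to X$.

\begin{prop}\label{prop:branch}
There are only finitely many $D$ with $e(D)>1$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:product} and symmetry in $p$ and $\ell$, it suffices to show that the $p$-depth takes only finitely many values.

A valuation of $\mathcal{K}$ lying over a prime divisor of $X$ determines, for each $v$, a prime divisor $D_v$ of $X$ by way of $\pi_v$, and an inertia group $I_v\subset G_v$. By the action of $\B$, the depths of $D_v$ are computed from $I_v$, with distances measured from $v$. We call $D_v$ and $D_{v'}$ $\ell$-neighbors when $v$ and $v'$ are. Let $\mathcal{C}$ be the finite set consisting of the divisors of $\ell$-depth one and their $\ell$-neighbors.

Suppose $D_v\notin\mathcal{C}$, and $v'$ is an $\ell$-neighbor of $v$. Then $I_v$ fixes $v'$, and $I_{v'}$ fixes $v$. Both projections from $X_{\{v,v'\}}$ are therefore unramified at our valuation, and both groups are equal to its inertia group in $G_v\cap G_{v'}$. Since $v$ and $v'$ have the same $p$-coordinate, $D_v$ and $D_{v'}$ have the same $p$-depth.

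Let $E_j$ be the sum of the divisors of $p$-depth $j$. If $j$ is not the $p$-depth of a member of $\mathcal{C}$, we have shown that $\pi_v^*E_j=\pi_o^*E_j$ in codimension one on $X_{\{o,v\}}$, for every $\ell$-neighbor $v$ of $o$. Suppose infinitely many of these $E_j$ are nonzero. We argue as in the finiteness theorems for invariant hypersurfaces (see \cite{Ca10}). On a resolution of $X$, the strict transforms satisfy a nontrivial linear relation in real cohomology. By the $\partial\bar\partial$-lemma, there is a nonconstant real function $h$ with $dd^ch=\sum c_j[E_j]$ away from a subset of $X$ of codimension two. Then $\pi_v^*h-\pi_o^*h$ is pluriharmonic in codimension one on a normal projective variety, so it is constant. It follows that $\partial(h\circ\varphi)$ is invariant under $P$ and under the transformations occurring in $T(\ell)$. By Lemma \ref{lem:rigid}, it vanishes, and this is a contradiction.
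\end{proof}

Let $\Delta=\sum(1-1/e(D))D$. Choose a projective log resolution $X'\to X$ of $(X,\Delta)$ whose exceptional locus is a divisor. Let $\Delta'$ be the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. We write $L$ also for the pullback of $L$, which is big and globally generated, and we set
\[ K_\alpha=K_{X'}+\Delta'+\alpha L\qquad(\alpha\geq0). \]

Let $\PP_\alpha$ be the set of singular metrics on $K_\alpha$ with plurisubharmonic local weights. It is nonempty exactly when $K_\alpha$ is pseudo-effective. We trivialize $\varphi^*L$ so that each section $f_i$ becomes the function $f_i$, and we trivialize the canonical bundle of $\HH$ by $\bigwedge_{i\leq j}dz_{ij}$. Sections of multiples of $K_\alpha$ then become meromorphic functions on $\HH$. In the same way, $\theta\in\PP_\alpha$ becomes an almost everywhere defined function, also denoted $\theta$, normalized so that a section $s$ of $mK_\alpha$ gives $\frac1m\log|s|^2$. For $v=P\beta$, the metric $\pi_v^*\theta$ becomes
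\begin{equation}\label{eq:theta}
\theta_v=\theta\circ\beta+2(g+1+\alpha w)\log\chi(\beta).
\end{equation}

\begin{lem}\label{lem:holo}
Any section $s$ of an integral multiple $mK_\alpha$ is holomorphic as a function on $\HH$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:phi} and Hartogs' theorem, we need only consider a general point of a hypersurface lying over a component $D$ of $\Delta$. Since $\varphi$ factors through every $X_{W_j}$, its ramification index $e$ there is at least $e(D)$. The order of vanishing of $s$ is at least $m(e-1)-me(1-1/e(D))\geq0$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $W=W_j$, and let $\Psi:\R^W\to\R$ be convex, nondecreasing in each variable, and $G_o$-invariant, with $\Psi((x_v+c)_v)=\Psi((x_v)_v)+c$. If $\theta\in\PP_\alpha$, then $\Psi((\pi_v^*\theta)_v)$ descends along $\pi_o$ to an element of $\PP_\alpha$.
\end{lem}
\begin{proof}
Let $X_W'$ be a resolution of $X_W$ on which every $\pi_v$ lifts to a morphism to $X'$. Write $\pi_v^*(K_{X'}+\Delta')=K_{X_W'}+\Delta_v$. The coefficients of $\Delta_v$ are at most one, since logarithmic forms pull back to logarithmic forms.

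Let $E$ be a prime divisor that is not contracted by $\pi_o:X_W'\to X'$. We claim that $\Delta_v\leq\Delta_o$ along $E$. If $\pi_o(E)$ has coefficient one in $\Delta'$, then $E$ has coefficient one in $\Delta_o$, and the claim holds. Otherwise, $E$ comes from a divisor of $X_W$, and each $\pi_v$ takes it to a divisor $D_v$ of $X$, with some ramification index $e_v$. Its coefficient in $\Delta_v$ is $1-e_v/e(D_v)$. This is independent of $v$, because $e(D_v)/e_v$ is the order of an inertia group of $E$ in $\Gal(\mathcal{K}/\C(X_W))$.

Over the complement of a subset of $X'$ of codimension two, $\pi_o$ is therefore finite, and every $\pi_v^*\theta$ is a plurisubharmonic metric on $\pi_o^*K_\alpha$. The same is then true of $\Psi((\pi_v^*\theta)_v)$. This metric is Galois-invariant, so it descends, and plurisubharmonic functions extend across analytic subsets of codimension two.
\end{proof}

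\noindent\textbf{Note:} The group $\B$ acts on the whole tower and is transitive on $\V$, so the lemma holds with any vertex in place of $o$.

\section{The canonical class}

We need the following result, which is Lemma 3.1 of \cite{G15} (see also section 8 of \cite{DHP13}). The ascending chain conditions assumed there are proved in \cite{HMX14}.

\begin{quote}
Let $(V,A)$ be a projective $\Q$-factorial dlt pair with $K_V+A$ pseudo-effective. Suppose the real divisor $A$ is an increasing limit of effective divisors $A_i$ such that no $K_V+A_i$ is pseudo-effective. Then there is a birational contraction $V\dashrightarrow V_1$ and a projective fibration of $V_1$ with positive dimensional fibers, on which the pushforward of $K_V+A$ is numerically trivial.
\end{quote}

A general complete intersection curve in a general fiber avoids any given subset of $V_1$ of codimension two, so we may view it as a curve in $V$. Thus $V$ is dominated by a family of curves on which $K_V+A$ has degree zero.

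\begin{lem}\label{lem:flat}
Suppose $X'$ is dominated by a family of curves on which $K_\alpha$ has degree zero. Then every $\theta\in\PP_\alpha$ is pluriharmonic on a nonempty Zariski open subset of $X'$.
\end{lem}
\begin{proof}
We may assume the family has $n-1$ parameters. Over a Zariski open subset of $X'\setminus\Delta'$, its tangent directions form finitely many locally defined holomorphic line fields, which we call null. Any element of $\PP_\alpha$ is harmonic along the null directions, because its curvature restricts on almost every curve of the family to a positive measure of mass zero.

Let $v\in\V$. Apply Lemma \ref{lem:convex} at $v$, taking $\Psi$ to be the average over a ball about $v$ that contains $o$. The resulting average is harmonic along the pullbacks by $\pi_v$ of the null directions. Its terms are plurisubharmonic, so the same is true of the term $\pi_o^*\theta$.

On $\HH$, these pullbacks form a $\B$-stable collection as $v$ varies. By Lemma \ref{lem:rigid}, those with $v$ in some ball $W$ span the tangent space at a very general point. They are defined algebraically, so they span the tangent spaces on a nonempty Zariski open subset of $X_W$. A positive $(1,1)$-current that vanishes along a spanning set of directions is zero, so $\pi_o^*\theta$ is pluriharmonic on a Zariski open set.
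\end{proof}

\begin{prop}\label{prop:psef}
$K_0$ is pseudo-effective.
\end{prop}
\begin{proof}
Suppose not, and let $\alpha>0$ be the least number such that $K_\alpha$ is pseudo-effective. Choose an integer $m>\alpha$ and a general $H\in|mL|$. Then $A=\Delta'+\frac{\alpha}{m}H$ is a boundary with simple normal crossings, and no $K_{X'}+(1-\frac1i)A$ is pseudo-effective. By the result quoted above, Lemma \ref{lem:flat} applies.

Choose $\theta\in\PP_\alpha$, and let $W=W_j$. By Lemmas \ref{lem:convex} and \ref{lem:flat}, the metrics $\pi_v^*\theta$ and $\log\sum_{v\in W}\exp(\pi_v^*\theta)$ are all pluriharmonic on a Zariski open subset of $X_W$. The Levi form of the last one is a weighted variance of the forms $\partial\pi_v^*\theta$, so these forms agree. Each $\pi_v^*\theta-\pi_o^*\theta$ is therefore a constant $c_v$ on $X_W$. Since $G_o$ acts on $X_W$ over $X$ and permutes the $\pi_v$, the function $v\mapsto c_v$ is $G_o$-invariant.

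This holds for every $j$, so on $\HH$, the form $\partial\theta$ is $\B$-invariant. By Lemma \ref{lem:rigid}, $\theta$ is constant on $\HH$, and \eqref{eq:theta} gives $c_v=2(g+1+\alpha w)\log\chi(v)$. Thus $G_o$ preserves $\chi$, and so fixes $v_+$. In other words, $\pi_o$ has degree one on $X_{\{o,v_+\}}$. However, translation by an element of $p^{-1}M\setminus M$ lies in $G_{v_+}$ and moves $o$, so $\pi_{v_+}$ has degree greater than one. This contradicts the equality of the two degrees.
\end{proof}

\section{The invariant volume form}

We now construct an element of $\PP_0$ that is fixed by $\B$. The first step is to find metrics whose translates grow slowly. We write $d\lambda$ for Lebesgue measure on $\HH$, and $Y$ for $\operatorname{Im}Z$.

\begin{lem}\label{lem:slow}
There is a nonempty open set $\Omega\subset\HH$ with the following property: for each rational $\epsilon>0$, there are $\Theta\in\PP_{2\epsilon}$ and a constant $C_\epsilon$ such that
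\[ \Theta_v\leq C_\epsilon+4\epsilon|v|\log C_0\quad\text{on }\Omega,\text{ for all }v\in\V. \]
\end{lem}
\begin{proof}
Since $L$ is big, we can write $L\sim_\Q A+E$, with $A$ ample, and $E$ an effective $\Q$-divisor whose support contains that of $\Delta'$. Let $\psi_A$ be a smooth positive metric on $A$, let $\psi_E$ be the singular metric with curvature $[E]$, and let $\sigma_i$ be sections defining the components of $\Delta'$. Set
\[ \psi=\psi_A+\psi_E-\sum_i\log\log\|\sigma_i\|^{-2}. \]
By the computation in section 2 of \cite{CaG72}, if the smooth norms $\|\sigma_i\|$ are scaled to be small, then $dd^c\psi$ is a K\"ahler form on $X'\setminus E$, and
\[ (dd^c\psi)^n\geq\frac{dV}{\prod_i\|\sigma_i\|^2(\log\|\sigma_i\|)^2} \]
for some smooth volume form $dV$ on $X'$. The weights of $\psi$ are locally bounded above, so it is a plurisubharmonic metric on $L$. The function $\rho=e^\psi/\|\Phi\|^2$ is continuous on $X'$, and vanishes to positive order along $E$. In particular, it descends to a continuous function on $X$.

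By Proposition \ref{prop:psef}, $K_\epsilon$ is big, so some $mK_\epsilon$ has a nonzero section $s$. Let $\Theta=\frac1m\log|s|^2+\epsilon\psi$. The volume form $|s|^{2/m}\|\Phi\|^{-2\epsilon}$ on $X'$ is bounded by a multiple of $dV/\prod\|\sigma_i\|^2$, and $\rho^\epsilon$ is bounded by a multiple of $\prod(\log\|\sigma_i\|)^{-2}$. On $\HH$, the function $e^\Theta$ is continuous by Lemma \ref{lem:holo}. Where it is nonzero, $\Theta$ is smooth and plurisubharmonic, and $(dd^c\Theta)^n\geq ce^\Theta\|\Phi\|^{-4\epsilon}d\lambda$ for a constant $c>0$. Applying elements of $\B$ and using \eqref{eq:theta}, we get
\[ (dd^c\Theta_v)^n\geq ce^{\Theta_v}\|\Phi_v\|^{-4\epsilon}d\lambda \]
for all $v$, with the same $c$.

We finish with Ahlfors' maximum principle. Fix a closed Euclidean ball in $\HH$ with center $Z_0$ and radius $r_0$, and let $\eta=-(n+1)\log(r_0^2-|Z-Z_0|^2)$. The form $(dd^c\eta)^n$ is a constant multiple of $e^\eta d\lambda$. The function $\Theta_v-\eta$ attains a finite maximum inside the ball, and at that point, $0\leq dd^c\Theta_v\leq dd^c\eta$. Together with \eqref{eq:growth}, this bounds the maximum of $e^{\Theta_v-\eta}$ by $C_0^{4\epsilon|v|}$ times a constant independent of $v$. We take $\Omega$ to be a smaller concentric ball.
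\end{proof}

We use the following standard facts about a compact connected K\"ahler manifold with K\"ahler form $\omega$ (see \cite{GZ05}). The $\omega$-plurisubharmonic functions with supremum zero form a compact subset of $L^1$. Consequently, a family of $\omega$-plurisubharmonic functions that is bounded above on a nonempty open set is bounded above everywhere.

\begin{prop}\label{prop:volume}
There is a $\theta\in\PP_0$ that is equal to $-(g+1)\log\det Y$ on $\HH$.
\end{prop}
\begin{proof}
Given $\epsilon$, take $\Theta$ as in Lemma \ref{lem:slow}, and set $\delta=4\epsilon\log C_0$. By Lemma \ref{lem:convex}, the functions
\[ \max_{|v|\leq j}\,(\Theta_v-\delta|v|) \]
come from an increasing sequence in $\PP_{2\epsilon}$. They are uniformly bounded above on $\Omega$, so the sequence converges almost everywhere to some $\theta^\epsilon\in\PP_{2\epsilon}$. An element $\beta\in\B$ takes $\Theta_v$ to $\Theta_{v\beta}$. It acts on $\V$ by an isometry, so $|v\beta|$ and $|v|$ differ by at most $|o\beta|$. Hence
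\[ |\theta^\epsilon_{o\beta}-\theta^\epsilon|\leq\delta\,|o\beta| \]
almost everywhere on $\HH$.

This inequality is unchanged if we add a constant to $\theta^\epsilon$. By compactness, we can choose the constants so that $\theta^\epsilon$ converges almost everywhere to some $\theta\in\PP_0$, along a sequence of $\epsilon$ tending to zero. Then $\theta_{o\beta}=\theta$ for all $\beta$. Since $\det\operatorname{Im}(\beta Z)=\chi(\beta)^2\det Y$, the function $\theta+(g+1)\log\det Y$ is $\B$-invariant. It is therefore constant, and we subtract that constant.
\end{proof}

\begin{prop}\label{prop:lattice}
The group $\Gamma=\{\gamma\in Sp_{2g}(\R):\varphi\circ\gamma=\varphi\}$ is commensurable with $Sp_{2g}(\Z)$.
\end{prop}
\begin{proof}
The group $\Gamma$ is closed and has discrete orbits, so it is discrete. Let $\HH_0\subset\HH$ be the set where $\varphi$ is a local isomorphism to $X'\setminus\Delta'$, viewed as an open subset of $X$. Its complement has measure zero. With $\theta$ as in Proposition \ref{prop:volume}, the current $dd^c\theta$ is smooth on $\varphi(\HH_0)$, and pulls back to the invariant K\"ahler form of $\HH$.

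If two points of $\HH_0$ have the same image, then the corresponding branch of $\varphi^{-1}\circ\varphi$ is a local holomorphic isometry. Since $\HH$ is a simply connected symmetric space, this branch extends to an automorphism of $\HH$, which comes from $\Gamma$ by the identity theorem. Thus $\varphi$ is injective on $\Gamma\backslash\HH_0$. The integral of $(dd^c\theta)^n$ over $\varphi(\HH_0)$ is finite, because non-pluripolar products of closed positive currents on a compact K\"ahler manifold have finite mass (\cite{BEGZ10}, Proposition 1.6). We conclude that $\Gamma$ is a lattice.

This lattice contains $P$, so it is not cocompact. By Margulis' arithmeticity theorem \cite{Ma91}, it is arithmetic for some rational form $\mathfrak{g}$ of $\mathfrak{sp}_{2g}(\R)$, and $\mathfrak{g}$ contains the logarithms of the unipotent elements of $P$. It therefore contains $\mathfrak{sl}_g(\Q)$ and the rational points of the upper nilpotent block. The centralizer of $\mathfrak{sl}_g(\Q)$ in $\mathfrak{g}$ is a line that acts on this block by rational scalars, so $\mathfrak{g}$ contains $\operatorname{diag}(I,-I)$. The lower nilpotent block is then defined over $\Q$, and its rational structure is determined by duality under the Killing form. Hence $\mathfrak{g}=\mathfrak{sp}_{2g}(\Q)$.
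\end{proof}

\section{Weight and level}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, let $j(\gamma,Z)=\det(cZ+d)$, and let $\Phi|\gamma=j(\gamma,Z)^{-w}\Phi(\gamma Z)$. Then $\Phi|\gamma=u_\gamma\Phi$ for a nowhere vanishing holomorphic function $u_\gamma$. These functions satisfy $u_{\gamma\gamma'}=(u_\gamma\circ\gamma')u_{\gamma'}$, and $u_\gamma=1$ for $\gamma\in P$. By Lemmas \ref{lem:monic} and \ref{lem:distinct}, the homogeneity of $Q_r$, and induction on $|v|$, there is an action of $\Gamma$ on $\V$ that fixes $o$, preserves both kinds of edges, and satisfies
\begin{equation}\label{eq:perm}
\Phi_v|\gamma=u_\gamma\Phi_{v\cdot\gamma}.
\end{equation}

\begin{lem}\label{lem:kappa}
There is a rational number $\kappa$ such that $|u_\gamma|=|j(\gamma,Z)|^\kappa$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
Write $Z=\left(\begin{smallmatrix}\tau&z\\z^t&Z'\end{smallmatrix}\right)$ with $\tau=z_{11}$, and let $\beta\in\B$ act by $(\tau,z,Z')\mapsto(\tau,pz,p^2Z')$. Set $\gamma_i=\left(\begin{smallmatrix}I&0\\NE_{ii}&I\end{smallmatrix}\right)$, where $E_{ii}$ is a matrix unit. By Proposition \ref{prop:lattice}, we can choose $N>0$ so that $\gamma_1$ lies in $\Gamma$ and fixes the vertex $P\beta$. Let $u=u_{\gamma_1}$.

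Since $\gamma_1$ commutes with $\beta$, equation \eqref{eq:perm} gives $u\circ\beta=u$. It also commutes with integral translations of $Z'$, so $u$ is invariant under those. Conjugating by powers of $\beta$, we get invariance under a dense group of translations of $Z'$, so $u$ is independent of $Z'$. Now $u(\tau,z)=u(\tau,z/p^m)$ for all $m$, and $u$ depends only on $\tau$.

The element $\gamma_2$ is conjugate to $\gamma_1$ by a permutation matrix in $P$, so $u_{\gamma_2}=u(z_{22})$. Since $\gamma_1$ and $\gamma_2$ commute,
\[ u\left(z_{11}-\frac{Nz_{12}^2}{Nz_{22}+1}\right)u(z_{22})=u\left(z_{22}-\frac{Nz_{12}^2}{Nz_{11}+1}\right)u(z_{11}). \]
Comparing coefficients of $z_{12}^2$, we find that $(N\tau+1)u'(\tau)/u(\tau)$ is constant. Thus $u$ is a constant multiple of $(N\tau+1)^\kappa=j(\gamma_1,Z)^\kappa$ for some $\kappa\in\C$.

Let $\Gamma'$ be the group generated by $P$ and $\gamma_1$. It contains the $N$th powers of all integral root elements, so it has finite index in $Sp_{2g}(\Z)$ by \cite{T76}. For $\gamma\in\Gamma'$, the function $u_\gamma j(\gamma,Z)^{-\kappa}$ is constant. These constants define a character of the preimage of $\Gamma'$ in the universal cover of $Sp_{2g}(\R)$. For $g\geq2$, lattices in this cover have property (T) (\cite{BHV08}, section 1.7), so the character has finite order. Evaluating it on the kernel of the covering, we see that $\kappa$ is rational.

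Choose $m>0$ divisible by the order of the character, so that $m\kappa\in\Z$, and the $f_i^m$ are modular of weight $m(w+\kappa)$ for $\Gamma'$. For any $\gamma\in\Gamma$, the holomorphic function $u_\gamma^mj(\gamma,Z)^{-m\kappa}$ is then invariant under $\Gamma'\cap\gamma^{-1}\Gamma'\gamma$, so it is constant by Koecher's principle. These constants form a character of $\Gamma$ that is trivial on $\Gamma'$, so they are roots of unity.
\end{proof}

\begin{lem}\label{lem:zero}
We have $\kappa=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:kappa}, the positive function $h(Z)=\|\Phi(Z)\|^2(\det Y)^{w+\kappa}$ is $\Gamma$-invariant. Suppose $\gamma\in\Gamma$ takes $P\beta$ to $P\beta'$. Taking norms in \eqref{eq:perm}, we get
\[ \chi(\beta)^{-2\kappa}h(\beta\gamma Z)=\chi(\beta')^{-2\kappa}h(\beta'Z). \]
Equation \eqref{eq:perm} also shows that $\beta\gamma\beta'^{-1}$ preserves $\varphi$, so it is a scalar multiple of an element of $\Gamma$, and the two values of $h$ agree. If $\kappa\neq0$, it follows that $\Gamma$ preserves $\chi$, and so fixes $v_+$. Then conjugation by $\operatorname{diag}(pI,I)$ takes $\Gamma$ into itself. The iterated conjugates of $\gamma_1$ tend to the identity, and this contradicts discreteness.
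\end{proof}

\begin{thm}\label{thm:main}
Let $g\geq2$, and let $R$ be a finitely generated graded algebra of formal Siegel series of nonnegative weights, with $R_0=\C$ and Krull dimension $n+1$. If $R$ is stable under $T(p)$ and $T(\ell)$ for distinct primes $p$ and $\ell$, then there is an $N>0$ such that $R_k\subset M_k(\Gamma(N))$ for all $k$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:converge}, the elements of $R$ are holomorphic on $\HH$. By Lemmas \ref{lem:kappa} and \ref{lem:zero}, the $u_\gamma$ are constant. They form a character of $\Gamma$, which has finite order by property (T). The elements of $\bigoplus_jR_{jw}$ are therefore modular for a finite index subgroup of $Sp_{2g}(\Z)$. If $f$ is any homogeneous element of $R$, then $f^w$ is modular for this subgroup, so $f$ transforms by a character of order dividing $w$. Since $R$ is finitely generated, a single finite index subgroup fixes all of $R$. By the congruence subgroup property for $Sp_{2g}(\Z)$ \cite{BMS67}, it contains some $\Gamma(N)$.
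\end{proof}

\begin{cor}\label{cor:iff}
A formal Siegel series of positive weight is the Fourier expansion of a modular form for a congruence group if and only if it lies in a ring satisfying the hypotheses of Theorem \ref{thm:main} for some pair of primes.
\end{cor}
\begin{proof}
One direction is the theorem. Suppose $f$ is modular for $\Gamma(N)$. It is also fixed by $P$, so it is modular for the group $P\,\Gamma(N)$, which is defined by the congruences $c\equiv0$ and $\det d\equiv\pm1$ modulo $N$. The ring of modular forms for this group is finitely generated of Krull dimension $n+1$. If $r\equiv1$ (mod $N$) is prime, then the transformations in $T(r)$ represent the cosets of integral similitudes with multiplier $r$ that satisfy the same congruences. The ring is therefore stable under $T(r)$, and we choose two such primes.
\end{proof}

The closest analogue of a Hauptmodul is a set of free generators, such as Igusa's four generators for the forms of even weight, degree two, and level one. For these, the theorem takes the following form.

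\begin{cor}
Let $f_0,\dots,f_n$ be algebraically independent formal Siegel series of positive weights. If $T(2)$ and $T(3)$ take every monomial in the $f_i$ to a polynomial in the $f_i$ of the same weight, then the $f_i$ are modular forms for a congruence group. \qed
\end{cor}

\noindent\textbf{Remark:} Some condition on the dimension is needed, since the ring $\C[t^2]$ of constant series is stable under all Hecke operators. Our argument does not classify stable rings of dimension greater than $n+1$, because the Schwarz lemma in section 5 requires $\varphi$ to be equidimensional. We also do not know whether one prime is enough.

\begin{thebibliography}{BEGZ10}

\bibitem[A00]{A00} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000).

\bibitem[BMS67]{BMS67} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

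\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010).

\bibitem[BR15]{BR15} J. H. Bruinier, M. Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier--Jacobi series}, Forum Math. Pi \textbf{3} (2015).

\bibitem[Ca10]{Ca10} S. Cantat, \emph{Invariant hypersurfaces in holomorphic dynamics}, Math. Res. Lett. \textbf{17} (2010).

\bibitem[CaG72]{CaG72} J. Carlson, P. Griffiths, \emph{A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. \textbf{95} (1972).

\bibitem[C10]{C10} S. Carnahan, \emph{Generalized moonshine I: Genus-zero functions}, Algebra Number Theory \textbf{4} (2010).

\bibitem[CM96]{CM96} H. Cohn, J. McKay, \emph{Spontaneous generation of modular invariants}, Math. Comp. \textbf{65} (1996).

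\bibitem[CG97]{CG97} C. J. Cummins, T. Gannon, \emph{Modular equations and the genus zero property of moonshine functions}, Invent. Math. \textbf{129} (1997).

\bibitem[DHP13]{DHP13} J.-P. Demailly, C. Hacon, M. P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013).

\bibitem[DS02]{DS02} T.-C. Dinh, N. Sibony, \emph{Sur les endomorphismes holomorphes permutables de $\mathbb{P}^k$}, Math. Ann. \textbf{324} (2002).

\bibitem[G15]{G15} Y. Gongyo, \emph{Remarks on the non-vanishing conjecture}, Adv. Stud. Pure Math. \textbf{65} (2015).

\bibitem[GZ05]{GZ05} V. Guedj, A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005).

\bibitem[HMX14]{HMX14} C. Hacon, J. McKernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[I80]{I80} K. Imai, \emph{Generalization of Hecke's correspondence to Siegel modular forms}, Amer. J. Math. \textbf{102} (1980).

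\bibitem[K99]{K99} D. N. Kozlov, \emph{On functions satisfying modular equations for infinitely many primes}, Canad. J. Math. \textbf{51} (1999).

\bibitem[M76]{M76} K. Mahler, \emph{On a class of non-linear functional equations connected with modular functions}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976).

\bibitem[Ma91]{Ma91} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[T76]{T76} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976).

\bibitem[W91]{W91} R. Weissauer, \emph{Der Heckesche Umkehrsatz}, Abh. Math. Sem. Univ. Hamburg \textbf{61} (1991).

\end{thebibliography}

\end{document}
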